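\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Frob{\operatorname{Frob}}
\def\pico{\pi_{E_1,E_2}^{\mathrm{coprime}}}
\def\Cco{C_{E_1,E_2}^{\mathrm{coprime}}}
\def\Cgen{C^{\mathrm{coprime}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Moments of the Coprimality Constant]{A Short Proof of the Moments Theorem for Coprime Reductions of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

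\begin{document}

\begin{abstract}
Hamakiotes, Lee, Mayle, and Wang attached to a pair of elliptic curves over $\Q$ a constant that conjecturally measures how often their reductions have coprime orders. They showed that, as the pair varies, all moments of its distance from a generic constant tend to zero. We give a short proof of this theorem that uses neither Serre pairs nor a formula for the constant. For almost every pair, one large prime of multiplicative reduction for each curve already forces the constant to be close to the generic one. As a separate matter, we correct the closed formula for Serre pairs.
\end{abstract}

\maketitle

\section{Introduction}

Two random integers are coprime with probability $\prod_\ell(1-\ell^{-2})=6/\pi^2$, because each prime $\ell$ divides both with probability $\ell^{-2}$ and different primes behave independently. For the orders $\#E(\F_p)$ of the reductions of an elliptic curve $E/\Q$, such independence can fail, since the division fields of $E$ may overlap. This is why Koblitz's conjecture \cite{Koblitz} on the primality of $\#E(\F_p)$ needed Zywina's refinement \cite{Zywina}, in which the predicted constant depends on the Galois image of $E$.

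Hamakiotes, Lee, Mayle, and Wang \cite{HLMW} recently took up the coprimality problem for two curves $E_1,E_2$ over $\Q$. Let $\pico(x)$ count the primes $p\le x$ of good reduction for both curves at which $\#E_1(\F_p)$ and $\#E_2(\F_p)$ are coprime. For curves without complex multiplication (CM) that are not $\overline{\Q}$-isogenous, they conjecture that $\pico(x)\sim\Cco\, x/\log x$, with the constant recalled in Section~\ref{S:Constant}. Their main result \cite[Theorem 4]{HLMW} compares it with
\[
\Cgen\coloneqq\prod_\ell\left(1-\frac{(\ell+2)(\ell^2-\ell-1)}{(\ell-1)^3(\ell+1)^2}\right)\approx 0.39606
\]
over the family $\mathcal{E}(T)$ of pairs of naive height at most $T^6$ (see Section~\ref{S:Families}).

\begin{theorem}\label{T:Moments}
For every positive integer $t$,
\[
\lim_{T\to\infty}\frac{1}{|\mathcal{E}(T)|}\sum_{(E_1,E_2)\in\mathcal{E}(T)}\bigl|\Cco-\Cgen\bigr|^t=0.
\]
\end{theorem}

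The argument in \cite{HLMW} follows the method of Jones \cite{JonesAverages}. It restricts to Serre pairs, which have density one by \cite{JonesPairs}, evaluates $\Cco$ for them case by case, and sums the error using an estimate for squarefree parts of discriminants. We replace all three steps by one inequality. For $E\colon y^2=x^3+ax+b$ with $a,b\in\Z$, put $\delta(E)\coloneqq4a^3+27b^2$.

\begin{theorem}\label{T:Estimate}
Suppose that the Galois modules $E_1[\ell]$ and $E_2[\ell]$ are irreducible for every prime $\ell$. Let $p_1,p_2\ge5$ be primes such that $p_i\parallel\delta(E_i)$ and $p_i\nmid\delta(E_{3-i})$ for $i=1,2$. Then
\[
\bigl|\Cco-\Cgen\bigr|\le\frac1{p_1-1}+\frac1{p_2-1}.
\]
\end{theorem}

The reason is that inertia at $p_i$ can move the $\ell$-torsion of $E_i$ while fixing all the other torsion in question. This restores independence at every prime other than $p_1$ and $p_2$. Almost all pairs satisfy the hypotheses with $p_1,p_2$ as large as we like, by the Chinese remainder theorem and Dirichlet's theorem, and Theorem~\ref{T:Moments} follows. No large sieve or isogeny estimate is involved. Serre's open image theorem enters only to show that the series defining $\Cco$ converges.

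The tools are classical. Serre \cite[Chapter IV]{SerreBook} produced large Galois images from Tate curves and irreducibility. Ramification was used to separate the division fields of two elliptic curves by Daniels, Hatley, and Ricci \cite{DHR}. Our condition on $p_1,p_2$ appears in Garnek's criterion \cite[Theorem 1.2]{Garnek} for products of hyperelliptic Jacobians of dimension at least two, each assumed to have maximal image. Lemma~\ref{L:Irreducible} is a weak form of a theorem of Duke \cite{Duke}; we prove it directly, handling large $\ell$ as in \cite[\S\S5.4--5.6]{Serre}. The contribution here is the observation that these local arguments suffice for Theorem~\ref{T:Moments}.

\begin{remark}
The closed formula \cite[Theorem 32]{HLMW}, through which the original argument passes, needs a correction. We supply one in Section~\ref{S:SerrePairs}, which plays no part in the proof of Theorem~\ref{T:Moments}.
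\end{remark}

Section~\ref{S:Prelims} fixes notation and states the local facts we use. Section~\ref{S:Constant} defines the constant and carries out a matrix count. Theorem~\ref{T:Estimate} is proved in Section~\ref{S:Generic}, and Theorem~\ref{T:Moments} in Section~\ref{S:Moments}. Section~\ref{S:SerrePairs} treats Serre pairs and a numerical example.

\section{Preliminaries}\label{S:Prelims}

\subsection{Galois Representations}
For a commutative ring $R$, let $\Delta(R)$ be the group of pairs $(M_1,M_2)\in\GL_2(R)^2$ with $\det M_1=\det M_2$. Given $E_1$ and $E_2$, let $G(n)$ be the image of $\Gal(\overline{\Q}/\Q)$ acting on $E_1[n]\times E_2[n]$. By the Weil pairing, $G(n)\subseteq\Delta(\Z/n\Z)$, and the common determinant maps $G(n)$ onto $(\Z/n\Z)^\times$.

We use three standard local facts about $E\colon y^2=x^3+ax+b$. Here $I_p$ is an inertia group at $p$.
\begin{enumerate}[(L1)]
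\item If $p\nmid2n\delta(E)$, then $I_p$ acts trivially on $E[n]$, and $\Frob_p$ has characteristic polynomial $X^2-a_pX+p$ on $E[n]$, where $a_p=p+1-\#E(\F_p)$. See \cite[V.2, VII.4]{AEC}.
\item If $p\ge5$ and $p\parallel\delta(E)$, then $p\nmid a$, so the reduction is multiplicative and $v_p(j(E))=-1$. Over the maximal unramified extension $\Q_p^{\mathrm{nr}}$, the curve $E$ is then a Tate curve whose parameter $\varpi$ is a uniformizer. Thus $E[n]\simeq\langle\zeta_n,\varpi^{1/n}\rangle/\varpi^{\Z}$ as $I_p$-modules. See \cite[V.3, V.5]{ATAEC}.
\item Let $\ell\ge5$, and suppose that $E[\ell]$ is reducible, with diagonal characters $\lambda,\lambda'$. Then $\lambda^{12}$ and $\lambda'^{12}$ are unramified at all primes $p\ne\ell$. If $\ell\nmid\gcd(a,b)$, so that the reduction at $\ell$ is good or multiplicative, then one of $\lambda,\lambda'$ is unramified at $\ell$. See \cite[\S\S1.11, 1.12, 5.6]{Serre}.
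\end{enumerate}

\subsection{Families of Elliptic Curves}\label{S:Families}
Let $\mathcal{F}(T)$ consist of the curves $y^2=x^3+ax+b$ with integers $|a|\le T^2$, $|b|\le T^3$ such that $\delta\ne0$ and no prime $p$ has $p^4\mid a$ and $p^6\mid b$. Set $\mathcal{E}(T)\coloneqq\mathcal{F}(T)^2$.

We measure densities in $\Z^2$ using the boxes $|a|\le T^2$, $|b|\le T^3$, and in $\Z^4$ using their squares. ``Almost all'' means outside a set of density zero. A box has $(4+o(1))T^5$ points, of which at most $4T^5\sum_pp^{-10}+O(T^3)$ are missing from $\mathcal{F}(T)$. Hence $|\mathcal{E}(T)|\gg T^{10}$, and a subset of $\Z^4$ of density zero contains only $o(|\mathcal{E}(T)|)$ members of $\mathcal{E}(T)$.

Suppose that we impose, for each prime $p$ in some set, a congruence condition modulo $p^2$ of density $\omega_p$. By the Chinese remainder theorem, the points that fail the conditions for all $p\le z$ have density $\prod_{p\le z}(1-\omega_p)$. This gives the following principle.
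\begin{equation}\label{E:Sieve}
\text{If $\textstyle\sum_p\omega_p=\infty$, then almost all points satisfy at least one of the conditions.}
\end{equation}

\section{The Coprimality Constant}\label{S:Constant}

For squarefree $d$, let $\mathcal{B}_d$ be the set of $(M_1,M_2)\in\Delta(\Z/d\Z)$ with $\det(I-M_1)=\det(I-M_2)=0$, and put
\[
f(d)\coloneqq\frac{|G(d)\cap\mathcal{B}_d|}{|G(d)|},\qquad F(d)\coloneqq\frac{|\mathcal{B}_d|}{|\Delta(\Z/d\Z)|}.
\]
The function $F$ is multiplicative. Following \cite{HLMW}, if $E_1,E_2$ are non-CM and not $\overline{\Q}$-isogenous, we define
\begin{equation}\label{E:Def}
\Cco\coloneqq\sum_{d\text{ squarefree}}\mu(d)f(d).
\end{equation}
For all other pairs, $\Cco$ is defined there as $\limsup_{x\to\infty}\pico(x)/(x/\log x)$, which lies in $[0,1]$.

We need one matrix count. Part (1) is also in \cite[Section 4]{HLMW}.

\begin{lemma}\label{L:Count}
Let $\ell$ be a prime.
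\begin{enumerate}[\upshape(1)]
\item We have $F(\ell)=\dfrac{(\ell+2)(\ell^2-\ell-1)}{(\ell-1)^3(\ell+1)^2}$. In particular, $\Cgen=\prod_\ell(1-F(\ell))$.
\item If a subgroup $H\subseteq\Delta(\F_\ell)$ contains $\SL_2(\F_\ell)\times\{I\}$ or $\{I\}\times\SL_2(\F_\ell)$, then $|H\cap\mathcal{B}_\ell|\le|H|/(\ell-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_\alpha$ be the proportion of the $\ell^3-\ell$ matrices of determinant $\alpha\in\F_\ell^\times$ that have eigenvalue $1$. For $\alpha\ne1$, such a matrix amounts to an ordered pair of distinct eigenlines, so there are $\ell(\ell+1)$ of them. For $\alpha=1$, they are the identity and $\ell-1$ transvections (nontrivial unipotent matrices) for each of the $\ell+1$ lines, so there are $\ell^2$. Thus
\begin{equation}\label{E:r}
r_1=\frac{\ell}{\ell^2-1}<\frac1{\ell-1},\qquad r_\alpha=\frac1{\ell-1}\quad(\alpha\ne1).
\end{equation}
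Now (1) follows from $F(\ell)=\frac1{\ell-1}\sum_\alpha r_\alpha^2$. For (2), on each coset in $H$ of the given subgroup, one coordinate runs once through all matrices of a fixed determinant.
\end{proof}

By inclusion-exclusion, for squarefree $n$ the number
\[
c(n)\coloneqq\sum_{d\mid n}\mu(d)f(d)
\]
is the proportion of elements of $G(n)$ whose reduction lies outside $\mathcal{B}_\ell$ for every $\ell\mid n$. For the pairs in \eqref{E:Def}, the index of $G(d)$ in $\Delta(\Z/d\Z)$ is bounded independently of $d$, by Serre's open image theorem for products \cite[Th\'eor\`eme 6]{Serre} (whose hypothesis holds by \cite{Faltings}). So $f(d)\ll_{E_1,E_2}F(d)$. As $F(\ell)\ll\ell^{-2}$, the series \eqref{E:Def} converges absolutely, and therefore
\begin{equation}\label{E:Limit}
\Cco=\lim_{z\to\infty}c(n_z),\qquad\text{where } n_z\coloneqq\prod_{\ell\le z}\ell.
\end{equation}
In particular, $0\le\Cco\le1$ for every pair of curves.

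\section{Comparison with the Generic Constant}\label{S:Generic}

The following lemma is the heart of the proof.

\begin{lemma}\label{L:Key}
Let $p\ge5$ be a prime with $p\parallel\delta(E_1)$ and $p\nmid\delta(E_2)$. Let $n$ be squarefree and prime to $p$, and suppose that $E_1[\ell]$ is irreducible for each $\ell\mid n$. Then $G(n)\supseteq\SL_2(\Z/n\Z)\times\{I\}$.
\end{lemma}

\begin{proof}
Fix $\ell\mid n$, and let $\varpi$ be the Tate parameter of $E_1$ at $p$. The field $\Q_p^{\mathrm{nr}}$ contains $\zeta_n$, and $X^n-\varpi$ is Eisenstein over it. So some $\tau\in I_p$ multiplies $\varpi^{1/n}$ by $\zeta_\ell$. It then fixes $\varpi^{\ell/n}$, and it multiplies $\varpi^{1/\ell}$ by $\zeta_\ell^{n/\ell}\ne1$. By (L2) and (L1), $\tau$ is a transvection on $E_1[\ell]$ and is trivial on $E_1[n/\ell]$ and on $E_2[n]$.

Let $L\subset E_1[\ell]$ be the line fixed by $\tau$. By irreducibility, $\sigma L\ne L$ for some $\sigma\in\Gal(\overline{\Q}/\Q)$. The conjugate $\sigma\tau\sigma^{-1}$ is a transvection fixing $\sigma L$, and it too is trivial on $E_1[n/\ell]$ and $E_2[n]$. In a basis of $E_1[\ell]$ taken from $L$ and $\sigma L$, these two elements are
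\[
\begin{pmatrix}1&u\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\v&1\end{pmatrix}\quad\text{with } uv\ne0,
\]
and they generate $\SL_2(\F_\ell)$. Hence $G(n)$ contains each factor of $\SL_2(\Z/n\Z)\times\{I\}=\prod_{\ell\mid n}\SL_2(\F_\ell)\times\{I\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Estimate}]
Both $j$-invariants are nonintegral, so neither curve has CM. At $p_1$, the curve $E_2$ has good reduction and $E_1$ has multiplicative reduction, so they are not $\overline{\Q}$-isogenous. Thus \eqref{E:Limit} applies.

Let $z\ge\max(p_1,p_2)$ and write $n_z=np_1p_2$. Applied to each curve in turn, Lemma~\ref{L:Key} gives $G(n)\supseteq\SL_2(\Z/n\Z)^2$. Since the determinant is surjective, $G(n)=\Delta(\Z/n\Z)$, and so $c(n)=\prod_{\ell\mid n}(1-F(\ell))$. Avoiding $\mathcal{B}_{p_1}$ and $\mathcal{B}_{p_2}$ as well lowers a proportion by at most the sum of their proportions. Hence
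\[
0\le c(n)-c(n_z)\le f(p_1)+f(p_2),\qquad 0\le c(n)-\prod_{\ell\le z}(1-F(\ell))\le F(p_1)+F(p_2).
\]
Lemma~\ref{L:Key} at level $p_2$, with $p=p_1$, gives $G(p_2)\supseteq\SL_2(\F_{p_2})\times\{I\}$. Symmetrically, $G(p_1)\supseteq\{I\}\times\SL_2(\F_{p_1})$. By Lemma~\ref{L:Count}(2), both $f(p_i)$ and $F(p_i)$ are at most $1/(p_i-1)$. Therefore
\[
\Bigl|c(n_z)-\prod_{\ell\le z}(1-F(\ell))\Bigr|\le\frac1{p_1-1}+\frac1{p_2-1},
\]
and we let $z\to\infty$.
\end{proof}

\section{Average Constants and Moments}\label{S:Moments}

It remains to check that the hypotheses of Theorem~\ref{T:Estimate} almost always hold.

\begin{lemma}\label{L:Irreducible}
For almost all $(a,b)$, the curve $E\colon y^2=x^3+ax+b$ has $E[\ell]$ irreducible for every prime $\ell$.
\end{lemma}

\begin{proof}
Call a prime $q\equiv3\pmod4$ \emph{special} if $q\mid b$ and $q\nmid a$. This condition has density $(q-1)/q^2$. The reduction $y^2=x^3+ax$ then has $q+1$ points, because $x^3+ax$ is odd and $-1$ is not a square modulo $q$. So if $\ell\ne q$ and $E[\ell]$ is reducible, (L1) shows that each diagonal character $\lambda$ satisfies
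\begin{equation}\label{E:Special}
\lambda(\Frob_q)^2=-q\quad\text{in }\F_\ell.
\end{equation}

\emph{A fixed $\ell$.} Let $\ell$ be odd. By Dirichlet's theorem, $\sum1/q$ diverges over the primes $q\equiv3\pmod4$ with $\left(\frac{-q}{\ell}\right)=-1$. By \eqref{E:Sieve}, almost all $(a,b)$ have such a special prime, and then \eqref{E:Special} is impossible. If $E[2]$ is reducible, then $x^3+ax+b$ has an integer root $r$, necessarily with $|r|\le2T$. Since $a$ and $r$ determine $b$, this happens for $O(T^3)$ points of the box.

\emph{All $\ell$ at once.} Let $\varepsilon>0$. For a large enough integer $z\ge5$, all $(a,b)$ outside a set of upper density at most $\varepsilon$ have a special prime $q\le z$ and have no common prime factor $\ell>z$. Indeed, the first condition fails on a set whose density tends to $0$ with $z\to\infty$, and the second fails for at most $4T^5\sum_{\ell>z}\ell^{-2}+O(T^3)$ points of the box.

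Take such an $(a,b)$, and suppose that $E[\ell]$ is reducible with $\ell>z$. By (L3), for one diagonal character $\lambda$, the power $\lambda^{12}$ is unramified at every prime. It is therefore trivial, by Minkowski's theorem. Then \eqref{E:Special} gives $\ell\mid q^6-1$. So reducibility can occur only for the finitely many primes $\ell<z^6$, each of which contributes density zero by the first step. The exceptions to the lemma thus have upper density at most $\varepsilon$.
\end{proof}

A reader willing to quote Mazur's theorem \cite{Mazur} that $E[\ell]$ is irreducible for $\ell>163$ may omit the second step and (L3).

\begin{proof}[Proof of Theorem~\ref{T:Moments}]
Let $p\ge5$. The congruence $4a^3+27b^2\equiv0\pmod p$ has exactly $p$ solutions, namely $(-3s^2,2s^3)$ for $s\in\F_p$. If $s=0$, then $p^2\mid\delta$. If $s\ne0$, the gradient is nonzero modulo $p$, so $p^2-p$ of the $p^2$ lifts modulo $p^2$ have $p\parallel\delta$. Hence the condition that $p\parallel\delta(E_1)$ and $p\nmid\delta(E_2)$ has density
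\[
\frac{(p-1)(p^2-p)}{p^4}\left(1-\frac1p\right)=\frac{(p-1)^3}{p^4}.
\]
Fix an integer $y\ge5$. These densities have divergent sum over $p>y$. By \eqref{E:Sieve}, almost all pairs therefore admit a prime $p_1>y$ as in Theorem~\ref{T:Estimate}, and by symmetry also a prime $p_2>y$. With Lemma~\ref{L:Irreducible}, that theorem gives $|\Cco-\Cgen|\le2/y$ for all but $o(|\mathcal{E}(T)|)$ pairs in $\mathcal{E}(T)$. For the remaining pairs, $|\Cco-\Cgen|\le1$. So the limit superior of the $t$-th moment is at most $(2/y)^t$, and $y$ is arbitrary.
\end{proof}

\section{Serre Pairs and a Numerical Example}\label{S:SerrePairs}

Non-CM curves $E_1,E_2$ that are not $\overline{\Q}$-isogenous form a \emph{Serre pair} if their adelic image $G=\varprojlim G(n)$ has index $4$ in $\Delta(\widehat{\Z})$. In this case the constant can be evaluated by the character sum method of \cite{JonesAverages,LMS}. Let $D_1,D_2,D_3$ be the signed squarefree parts of $-\delta(E_1)$, $-\delta(E_2)$, and $\delta(E_1)\delta(E_2)$. For squarefree $D$, set $g(D)\coloneqq0$ if $D\not\equiv1\pmod4$, and otherwise set
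\[
g(D)\coloneqq\prod_{\ell\mid D}\gamma_\ell,\qquad\gamma_\ell\coloneqq\frac{2\ell+1}{(\ell-1)^3(\ell+1)^2(1-F(\ell))}.
\]

\begin{proposition}\label{P:SerrePair}
For every Serre pair,
\[
\Cco=\Cgen\left(1+\frac25g(D_1)+\frac25g(D_2)-\frac15g(D_3)\right).
\]
\end{proposition}

\begin{proof}
Let $\epsilon$ be the sign character of $\GL_2(\F_2)\simeq S_3$, and let $\chi_D$ be the character of $\widehat{\Z}^\times$ attached to $\Q(\sqrt D)$. For $i=1,2$, put $\psi_i(M_1,M_2)\coloneqq\epsilon(M_i)\chi_{D_i}(\det M_i)$. Both factors of $\psi_i$ describe the Galois action on $\sqrt{D_i}$, so $\psi_i$ is trivial on $G$. The characters $\psi_1,\psi_2$ are independent already on $\SL_2(\widehat{\Z})^2$, so their common kernel has index $4$ and equals $G$.

Let $\nu$ be the Haar probability measure on $\Delta(\widehat{\Z})$. Let $U=\prod_\ell U_\ell$, where $U_\ell\subset\Delta(\Z_\ell)$ consists of the pairs reducing outside $\mathcal{B}_\ell$. Then $\nu(U)=\Cgen$, and \eqref{E:Limit} gives
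\[
\Cco=4\nu(U\cap G)=\int_U(1+\psi_1+\psi_2+\psi_1\psi_2)\,d\nu,
\]
where $\psi_1\psi_2=\epsilon(M_1)\epsilon(M_2)\chi_{D_3}(\det M_1)$. The mean over $U$ of each of these three characters is the product of the means of its local components over the $U_\ell$. Let $D$ be the corresponding one of $D_1,D_2,D_3$.

At an odd $\ell$, the component is trivial unless $\ell\mid D$, when it is $\left(\frac{\det}{\ell}\right)$. This character integrates to $0$ over $\Delta(\Z_\ell)$. By \eqref{E:r}, its integral over $U_\ell$ is therefore
\[
-\frac1{\ell-1}\sum_\alpha\left(\frac{\alpha}{\ell}\right)r_\alpha^2=\frac{2\ell+1}{(\ell-1)^3(\ell+1)^2},
\]
and its mean is $\gamma_\ell$.

At $2$, suppose first that $D\not\equiv1\pmod4$. Then $\chi_D(u)=-1$ for some $u\in\Z_2^\times$. Multiplying both matrices by $\operatorname{diag}(u,1)$ preserves $U_2$ and negates the character, so the mean is $0$. If $D\equiv1\pmod4$, then $\chi_D$ is trivial on $\Z_2^\times$. The set $U_2$ is the preimage of the $20$ pairs in $S_3^2$ with at least one entry of order $3$. On these pairs, $\epsilon(M_i)$ has sum $8$ and $\epsilon(M_1)\epsilon(M_2)$ has sum $-4$. The means are thus $2/5$ and $-1/5$.
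\end{proof}

\begin{example}
The curves $y^2=x^3+32x+212$ and $y^2=x^3-12393x+197073$ are shown to be a Serre pair in \cite[Section 7.2]{HLMW}. Their values of $\delta$ are $2^4\cdot5\cdot7^5$ and $-3^{13}\cdot5\cdot7^7$, so $(D_1,D_2,D_3)=(-35,105,-3)$. Since $\gamma_3=7/103$, $\gamma_5=11/2171$, and $\gamma_7=1/897$, Proposition~\ref{P:SerrePair} gives
\[
\Cco\approx0.98641\,\Cgen\approx0.39068.
\]
The proportion of primes up to $10^8$ with coprime reductions, as reported in \cite{HLMW}, is $2250887/5761455\approx0.39068$. The formula in \cite[Theorem 32]{HLMW} gives about $0.39606$ instead.

The discrepancy comes from \cite[Proposition 17]{HLMW}, which takes $G(d)$ to be the fiber product over the determinant of the two mod $d$ images. Here both curves have surjective mod $6$ representations. However, $\sqrt{-3}\in\Q(E_1[2],E_2[2])$, so $G(6)\ne\Delta(\Z/6\Z)$. In particular, the lower bound of \cite[Theorem 5]{HLMW} fails for this pair. The statement of Theorem~\ref{T:Moments} is unaffected, as the proof above shows.
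\end{example}

\end{document}
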